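# A sharp Theorem A for localisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Sujatha proved that a functor induces an equivalence of localised categories if its categories of resolutions of objects, arrows and composable pairs are respectively simply connected, connected and nonempty. We extend this to Dwyer–Kan localisations in every range $1\le n\le\infty$. Our conditions are necessary and sufficient for the conclusion to hold after every base change. For strings of two or more arrows, only the *homology* of the category of resolutions matters. In particular, a functor of ∞-categories is a universal localisation if and only if its categories of lifts of $k$-simplices are weakly contractible for $k\le1$ and acyclic for $k\ge2$. This strictly improves Hinich's key lemma.

## 1. Introduction

A *relative category* $(C,S)$ is a small category with a class $S$ of arrows that contains the identities and is closed under composition. Let $L(C,S)$ be its ∞-categorical (Dwyer–Kan) localisation, whose homotopy category is $S^{-1}C$. Fix a relative functor $T:(C,S)\to(D,S')$, that is, a functor with $T(S)\subseteq S'$.

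A *$k$-simplex* of $D$ is a functor $\sigma:[k]\to D$. A *resolution* of $\sigma$ is a pair $(\gamma,s)$, where $\gamma:[k]\to C$ is a functor and $s:\sigma\to T\gamma$ is a natural transformation with components in $S'$. Resolutions form a category $R_\sigma$, whose morphisms are the transformations $g:\gamma\to\gamma'$ with $T(g)s=s'$. Let $I_\sigma\subseteq R_\sigma$ be the subcategory of those $g$ with components in $S$. If $S=T^{-1}(S')$ and $S'$ satisfies two-out-of-three, then $I_\sigma=R_\sigma$. Topological terms applied to a category $K$ refer to its classifying space $|K|$.

### Known results

* Kahn and Sujatha [KS, Theorem 2.1] show that $S^{-1}C\to S'^{-1}D$ is an equivalence if $I_\sigma$ is $(1-k)$-connected for all $k$-simplices with $k\le2$. They express the hope of lifting this to Dwyer–Kan localisations. Kahn and Maltsiniotis [KM] deduce the existence of absolute derived functors from the same hypotheses.
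* If **all** the $I_\sigma$ are weakly contractible, then $LT$ is an equivalence. This follows from Quillen's Theorem A and the fact that Rezk's classification diagram models the localisation (Barwick–Kan [BK], Mazel-Gee [MG]; see also [AC]).
* For a functor $p:C\to D$ of ∞-categories, let $\Gamma_\sigma=\mathrm{Fun}_{/D}([k],C)$ be the ∞-category of lifts of $\sigma:[k]\to D$. Hinich's key lemma [H1, 1.3.6] says that $p$ is a localisation if **all** the $\Gamma_\sigma$ are weakly contractible. Such a $p$ is even a *universal localisation*, meaning that all its base changes are localisations. This notion and converse statements are discussed in [H2], which analyses in particular the case $D=[1]$.

### New results

Let $1\le n\le\infty$. A family of spaces or categories $(A_\sigma)$, indexed by the simplices of $D$, satisfies $(H_n)$ if

$$
\begin{array}{ll}
A_\sigma\text{ is $n$-connected}&\text{when }\dim\sigma=0,\\
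A_\sigma\text{ is $(n-1)$-connected}&\text{when }\dim\sigma=1,\\
\widetilde H_i(A_\sigma;\mathbb Z)=0\text{ for }-1\le i\le n-k&\text{when }\dim\sigma=k\ge2.
\end{array}
$$

Here $\widetilde H_{-1}=0$ means nonempty. Thus $(H_1)$ for $(I_\sigma)$ is exactly the hypothesis of Kahn and Sujatha.

Call a functor of ∞-categories *$n$-connected* if it is essentially surjective and its maps on mapping spaces have $(n-1)$-connected homotopy fibres. These maps are then bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. In particular the functor induces an equivalence of homotopy $n$-categories. For $n=\infty$ it is an equivalence.

**Theorem A.** *If $(I_\sigma)$ satisfies $(H_n)$, then $LT$ is $n$-connected. In particular, $LT$ is an equivalence if $I_\sigma$ is weakly contractible for objects and arrows, and acyclic for longer strings.*

*In each dimension separately, one may replace the $I_\sigma$ by the categories of left resolutions $T\gamma\to\sigma$, or by those of two-sided resolutions $\sigma\leftarrow\rho\to T\gamma$.*

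Already for $n=1$ this strengthens [KS]. It adds surjectivity on fundamental groups of mapping spaces, allows the types of resolution to be mixed, and removes the two-out-of-three assumption from the two-sided theorem at the end of [KS, §5].

For the converse we need base change. Let $u:(E,V)\to(D,S')$ be a relative functor. Let $C_u$ be the category of triples $(e,c,s)$ with $s:u(e)\to T(c)$ in $S'$. Its morphisms are the pairs $(a:e\to e',\,g:c\to c')$ with $T(g)s=s'u(a)$. Let $S_u$ consist of the pairs with $a\in V$ and $g\in S$. The *base change* of $T$ is the projection
$$T_u:(C_u,S_u)\to(E,V).$$
A simplex $\sigma$ is regarded as a relative functor on $([k],\text{identities})$.

**Theorem B.** *The following are equivalent.*

* *(a) $LT_u$ is $n$-connected for every $u$.*
* *(b) $LT_\sigma$ induces an equivalence of homotopy $n$-categories for every simplex $\sigma$ of dimension at most $n+1$.*
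* *(c) $(R_\sigma)$ satisfies $(H_n)$, and $I_d^{-1}R_d$ is a groupoid for every object $d$ of $D$.*

*These conditions hold if $(I_\sigma)$ satisfies $(H_n)$, and they imply that $LT$ is $n$-connected.*

So when $I_\sigma=R_\sigma$, the hypothesis of Theorem A is necessary and sufficient for (a). Base change cannot be omitted from such a converse. For example, $\{0\}\subset[1]$ becomes an equivalence when all arrows are inverted, although the object $1$ has no resolution.

**Theorem C.** *A functor of small ∞-categories is a universal localisation if and only if $\Gamma_\sigma$ is weakly contractible for $\dim\sigma\le1$ and $\mathbb Z$-acyclic for $\dim\sigma\ge2$.*

In §5 we show that every bound in $(H_n)$ is optimal, even for full inclusions of finite posets. We also construct a universal localisation of finite posets for which some $\Gamma_\sigma$ is not simply connected. Hence Theorems A and C are strictly stronger than the known criteria for $n=\infty$. In §6 we treat homology with coefficients and derived functors.

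The reason homology suffices is that a $k$-simplex contributes a $(k-1)$-cell to a mapping space, so that only the suspension $\Sigma^{k-1}|I_\sigma|$ is visible. We make this precise for an arbitrary nullification, in the spirit of the acyclic inequalities of Dror Farjoun and Chachólski.

## 2. Preliminaries

Limits, colimits and fibres are taken in the ∞-categorical sense. Connected spaces are nonempty. Suspension is unreduced, so that $\Sigma\emptyset=\mathbb S^0$, and $\mathbb S^{-1}=\emptyset$. A *path space* of $P$ is a fibre of the diagonal $P\to P\times P$.

Write $f\perp g$ if every lifting problem of $f$ against $g$ has a contractible space of solutions. For fixed $g$, the class of such $f$ is closed under colimits in the arrow category, cobase change and transfinite composition. It also satisfies *cancellation*: if it contains $f$ and $f'f$, it contains $f'$. See [L, §5.2.8].

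### 2.1. Null and admissible spaces

A space $P$ is *$A$-null* if $P\to\mathrm{Map}(A,P)$ is an equivalence. Thus $(A\to *)\perp g$ if and only if all fibres of $g$ are $A$-null.

Fix a set $\mathcal A$ of connected spaces. A space is *null* if it is $A$-null for all $A\in\mathcal A$. A space $A$ is *negligible* if every null space is $A$-null. Path spaces of null spaces are null, and so are unions of components of null spaces. Sets are null, so negligible spaces are connected.

We use fibrewise nullification in the following form ([F, 1.F and 1.H], [RSS, §§1–2]).

**(F1)** The class $\mathcal L$ of maps with negligible fibres and the class $\mathcal R$ of maps with null fibres form an orthogonal factorisation system on spaces.

In particular, negligible spaces and null spaces are each closed under finite products and retracts.

**Definition.** A space $A$ is *$0$-admissible* if it is connected and $\Omega A$ is negligible. For $k\ge1$, it is *$k$-admissible* if $\Sigma^{k-1}A$ is negligible.

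The next lemma is standard in the theory of nullification.

**Lemma 2.1.**

1. *$P$ is $\Sigma A$-null if and only if all its path spaces are $A$-null.*
2. *If $A$ is $0$-admissible and all path spaces of $P$ are null, then $P$ is $A$-null.*
3. *A $k$-admissible space is $(k+1)$-admissible.*

*Proof.* (1) The map $P\to\mathrm{Map}(\Sigma A,P)$ lies over $P\times P$. On fibres it is the map $\Phi\to\mathrm{Map}(A,\Phi)$, where $\Phi$ runs over the path spaces of $P$.

(2) Choose $a\in A$. Then $a:*\to A$ lies in $\mathcal L$, and $P\to P\times P$ lies in $\mathcal R$. By orthogonality, the space of pointed homotopies between any two pointed maps $(A,a)\to(P,x)$ is contractible. So the fibres of $\mathrm{ev}_a:\mathrm{Map}(A,P)\to P$, which are nonempty, are contractible. Hence its section $P\to\mathrm{Map}(A,P)$ is an equivalence.

(3) Path spaces of null spaces are null. So (2) shows that $0$-admissible spaces are negligible, and (1) shows that suspensions of negligible spaces are negligible. ∎

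**Lemma 2.2.** *Take $\mathcal A=\{\mathbb S^n\}$ if $n<\infty$, and $\mathcal A=\emptyset$ if $n=\infty$. Then $(H_n)$ says exactly that each $A_\sigma$ is $(\dim\sigma)$-admissible.*

*Proof.* Here null means $(n-1)$-truncated and negligible means $(n-1)$-connected. This settles dimensions $0$ and $1$.

For $k\ge2$, the condition in $(H_n)$ says that $\widetilde H_j(\Sigma^{k-1}A_\sigma)=0$ for $j\le n-1$. This holds if $\Sigma^{k-1}A_\sigma$ is $(n-1)$-connected. The converse is clear for $n=1$. For $n\ge2$, the vanishing implies that $\Sigma^{k-2}A_\sigma$ is connected. Its suspension is then simply connected, and the Hurewicz theorem applies. ∎

Call a functor of ∞-categories *$\mathcal A$-connected* if it is essentially surjective and its maps on mapping spaces lie in $\mathcal L$. Call it *$\mathcal A$-faithful* if its maps on mapping spaces lie in $\mathcal R$. In the situation of Lemma 2.2, $\mathcal A$-connected means $n$-connected.

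### 2.2. Simplicial spaces

We regard simplicial sets as levelwise discrete simplicial spaces, and spaces as constant ones. We use the following facts from [R, JT].

**(F2)** The functor $N$ given by $(NZ)_k=\mathrm{Map}([k],Z)$ embeds small ∞-categories fully faithfully in simplicial spaces. It has a left adjoint $\mathrm{ac}$. If $X$ is a Segal space, every object of $\mathrm{ac}\,X$ comes from $X_0$, and the mapping spaces of $\mathrm{ac}\,X$ are the fibres of $X_1\to X_0\times X_0$. The ordinary nerve of a category $C$ is sent by $\mathrm{ac}$ to $C$.

Let $S^{(k)}$ be the category of all functors $[k]\to C$ and transformations with components in $S$. The *classification diagram* is the simplicial space $N(C,S)_k=|S^{(k)}|$.

**(F3)** There is a natural equivalence $\mathrm{ac}\,N(C,S)\simeq L(C,S)$.

For an ∞-category $C$ and a subcategory $S$ containing all equivalences, this is [MG, Theorem 3.8]. Our ordinary relative categories need not have all isomorphisms in $S$, so we recall an argument for them, adapted from [AC].

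Let $C_m\subseteq\mathrm{Fun}([m],C)$ be the full subcategory of strings of arrows of $S$, and put $S_m=\mathrm{Fun}([m],S)$. Exchanging the two simplicial directions gives $\mathrm{ac}\,N(C,S)=\operatorname{colim}_m C_m$. The simplicial space $N(S,S)$ is constant, so $\operatorname{colim}_m S_m$ is an ∞-groupoid. Hence every arrow of every $S_m$ is already invertible in $\operatorname{colim}_m C_m$, and so
$$\operatorname{colim}_m C_m\simeq\operatorname{colim}_m L(C_m,S_m).$$
The constant-string functor and evaluation at $0$ induce inverse equivalences between $L(C,S)$ and $L(C_m,S_m)$. The last colimit is therefore $L(C,S)$.

## 3. Maps of simplicial spaces

Call a map of spaces *$k$-admissible* if it is a colimit, in the arrow category, of maps $A\to *$ with $A$ a $k$-admissible space. A map with $k$-admissible fibres is an example, since every map $U\to V$ is the colimit over $v\in V$ of the maps $U_v\to *$.

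For a functor $q:Z\to W$ and a simplicial subset $K\subseteq\Delta^k$, put
$$M(K)=\mathrm{Map}(K,NZ)\times_{\mathrm{Map}(K,NW)}\mathrm{Map}(\Delta^k,NW).$$
Let $\mu_k:M(\Delta^k)\to M(\partial\Delta^k)$ be the restriction. For a map of spaces $\lambda$, let $\lambda\,\square\,\partial_k$ be its pushout-product with $\partial\Delta^k\subset\Delta^k$. By adjunction,
$$(\lambda\,\square\,\partial_k)\perp Nq\iff\lambda\perp\mu_k.\tag{1}$$

**Lemma 3.1.** *If $q$ is $\mathcal A$-faithful and $j\le k$, every $j$-admissible map is left orthogonal to $\mu_k$.*

*Proof.* By Lemma 2.1(3) and closure under colimits, it suffices to show that the fibres of $\mu_k$ are $A$-null whenever $A$ is $k$-admissible.

For $k=0$, the map $\mu_0$ is the map of cores $Z^\simeq\to W^\simeq$. A path space of one of its fibres is a union of components of a fibre of some $\mathrm{Map}_Z(x,y)\to\mathrm{Map}_W(qx,qy)$. It is therefore null, and Lemma 2.1(2) applies.

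For $k=1$, the fibres of $\mu_1$ are the fibres of the maps on mapping spaces, so they are null.

For $k\ge2$, consider
$$M(\Delta^k)\xrightarrow{\mu_k}M(\partial\Delta^k)\xrightarrow{\ r\ }M(\Lambda^k_1).$$
The composite is an equivalence because the horn is inner. So each fibre of $\mu_k$ is a path space of a fibre of $r$. Since $\partial\Delta^k=\Lambda^k_1\sqcup_{\partial\Delta^{k-1}}\Delta^{k-1}$, the map $r$ is a base change of $\mu_{k-1}$. By induction, each fibre of $\mu_k$ is a $(k-1)$-fold iterated path space of a null space. Null spaces are $\Sigma^{k-1}A$-null, so we conclude by applying Lemma 2.1(1) $k-1$ times. ∎

Let $\mathcal O$ be the class of maps of simplicial spaces that are left orthogonal to $Nq$ for every $\mathcal A$-faithful $q$.

**Proposition 3.2.** *Let $\varphi:X\to Y$ be a map of simplicial spaces such that $\varphi_k$ is $k$-admissible for all $k$. Then $\varphi\in\mathcal O$.*

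*Proof.* We use the skeletal filtration (apply [RV, §6] to a monomorphism of bisimplicial sets representing $\varphi$). It expresses $\varphi$ as a countable composite of cobase changes of the maps $\lambda_k\,\square\,\partial_k$, where
$$\lambda_k:X_k\sqcup_{\mathrm{Lat}_kX}\mathrm{Lat}_kY\to Y_k$$
is the relative latching map. By (1), it suffices to show that $\lambda_k\perp\mu_k$.

The map $\mathrm{Lat}_kX\to\mathrm{Lat}_kY$ is a colimit of maps $\varphi_j$ with $j<k$, so it is left orthogonal to $\mu_k$ by Lemma 3.1. The same then holds for its cobase change $X_k\to X_k\sqcup_{\mathrm{Lat}_kX}\mathrm{Lat}_kY$. The composite of this map with $\lambda_k$ is $\varphi_k$, which is also left orthogonal to $\mu_k$. Cancellation gives $\lambda_k\perp\mu_k$. ∎

The next statement is an instance of the known "homwise" factorisation systems; compare [LMRSW, Theorem 5.3.7]. We include a proof.

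**Proposition 3.3.** *A functor $F:B\to B'$ is $\mathcal A$-connected if and only if it is left orthogonal to all $\mathcal A$-faithful functors. Consequently, $\varphi\in\mathcal O$ if and only if $\mathrm{ac}\,\varphi$ is $\mathcal A$-connected.*

*Proof.* Put $X=NB$ and
$$Y_k=(NB')_k\times_{(NB')_0^{k+1}}X_0^{k+1}.$$
Then $Y$ is a Segal space with $Y_0=X_0$ and with mapping spaces $\mathrm{Map}_{B'}(Fx,Fy)$. Let $\psi:X\to Y$ be the natural map. Each fibre of $\psi_k$ is a product of $k$ fibres of maps induced by $F$ on mapping spaces.

Suppose $F$ is $\mathcal A$-connected. Then $\mathrm{ac}\,Y\simeq B'$ by (F2), so $F\simeq\mathrm{ac}\,\psi$. The map $\psi_0$ is an equivalence, and the other $\psi_k$ have negligible fibres. Proposition 3.2 gives the required orthogonality.

Conversely, suppose $F$ has this orthogonality property. By (F1), factor $\psi$ as $X\to X'\to Y$, with the first map levelwise in $\mathcal L$ and the second levelwise in $\mathcal R$. Then $X'_0=X_0$. Taking $k$-fold fibre products of $X_1\to X'_1\to Y_1$ over $X_0$ gives another $(\mathcal L,\mathcal R)$-factorisation of $\psi_k$, because the fibres of the two resulting maps are products of fibres. By uniqueness of factorisations, $X'$ is a Segal space.

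By (F2) we obtain $F=qG$, where $G:B\to\mathrm{ac}\,X'$ is $\mathcal A$-connected and $q$ is $\mathcal A$-faithful. Since $F\perp q$, the functor $q$ has a section under $B$. So $q$, and hence $F$, is essentially surjective. Moreover the maps induced by $F$ on mapping spaces are retracts of those induced by $G$. Thus $F$ is $\mathcal A$-connected.

The last assertion follows by adjunction. ∎

Propositions 3.2 and 3.3 give the following.

**Theorem 3.4.** *If $\varphi_k$ is $k$-admissible for all $k$, then $\mathrm{ac}\,\varphi$ is $\mathcal A$-connected.*

We now prove a converse over a simplex. Given $X\to\Delta^k$ and $\tau:[m]\to[k]$, let $X_\tau$ be the fibre of $X_m$ over $\tau$.

**Proposition 3.5.** *Let $\varphi:X\to\Delta^k$ be a map of simplicial spaces. Assume that:*

1. *$X_\tau\to X_{\tau\pi}$ is an equivalence for every $\tau:[m]\to[k]$ and every surjection $\pi:[m']\to[m]$;*
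2. *$X_\tau$ is $m$-admissible for every $\tau:[m]\to[k]$ with $m<k$;*
3. *$\mathrm{ac}\,\varphi$ is $\mathcal A$-connected.*

*Then $A=X_{\mathrm{id}_{[k]}}$ is $k$-admissible.*

*Proof.* If $k=0$, then $X$ is constant and $\mathrm{ac}\,X$ is the ∞-groupoid $A$. By (3), $A$ is nonempty and has negligible path spaces. So it is $0$-admissible.

Let $k\ge1$, and put $\partial X=X\times_{\Delta^k}\partial\Delta^k$. By (1), (2) and Lemma 2.1(3), the map $\partial X\to\partial\Delta^k$ has $m$-admissible fibres in each degree $m$. So it lies in $\mathcal O$, as does its cobase change
$$X\to X':=X\sqcup_{\partial X}\partial\Delta^k.$$
By (3) and Proposition 3.3, $\varphi\in\mathcal O$. By cancellation, $X'\to\Delta^k$ lies in $\mathcal O$.

The Yoneda lemma gives a map $A\times\Delta^k\to X$ over $\Delta^k$. By (1), it is an equivalence over every surjective $\tau$. Checking over each $\tau$, we find
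$$X\simeq(A\times\Delta^k)\sqcup_{A\times\partial\Delta^k}\partial X.$$
Hence $X'\to\Delta^k$ is the map $(A\to *)\,\square\,\partial_k$. By formula (1), $(A\to *)\perp\mu_k$ for every $\mathcal A$-faithful $q$.

Let $P$ be a null space. Let $Z$ be the ∞-category with objects $0,1$, contractible endomorphism spaces, $\mathrm{Map}(0,1)=P$ and $\mathrm{Map}(1,0)=\emptyset$. The projection $q:Z\to[1]$ is $\mathcal A$-faithful. We compute the part of $\mu_k$ lying over the simplex $[k]\to[1]$ that sends only $k$ to $1$.

For a face $J\subseteq[k]$, the space of lifts to $Z$ over $J$ is $P$ if $J\supsetneq\{k\}$, and is contractible otherwise. On the faces $J\supsetneq\{k\}$ this diagram is constant, since the restriction from $[k]$ to each of them is an equivalence. The space of lifts over $\partial\Delta^k$ is therefore the limit of the constant diagram $P$ over the poset $\{J:\{k\}\subsetneq J\subsetneq[k]\}$. This poset has classifying space $\mathbb S^{k-2}$. So the part of $\mu_k$ in question is the diagonal
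$$P\to\mathrm{Map}(\mathbb S^{k-2},P).$$

Orthogonality of $A\to *$ to this map says that $P$ is null with respect to the join $A*\mathbb S^{k-2}=\Sigma^{k-1}A$. Since $P$ was an arbitrary null space, $\Sigma^{k-1}A$ is negligible. ∎

## 4. Proofs of the main theorems

We prove Theorems A and B for an arbitrary set $\mathcal A$. In this generality, $(H_n)$ is replaced by "each $A_\sigma$ is $(\dim\sigma)$-admissible", and "$n$-connected functor" by "$\mathcal A$-connected functor". Condition (b) becomes "$LT_\sigma$ is $\mathcal A$-connected for every $\sigma$". Lemma 2.2 recovers the statements of §1; the finite form of (b) is addressed below.

### Proof of Theorem A

For any functor $g:K\to K'$ of small categories, the map $|g|$ is the colimit over $y\in K'^{\mathrm{op}}$ of the maps $|y\backslash g|\to *$. Dually, it is the colimit over $y\in K'$ of the maps $|g/y|\to *$. This is the decomposition underlying Quillen's Theorem A [Q, §1].

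Apply it to the functor $T^{(k)}:S^{(k)}\to S'^{(k)}$ induced by $T$. Since $\sigma\backslash T^{(k)}=I_\sigma$, the map $|T^{(k)}|$ is $k$-admissible. By Theorem 3.4 and (F3), $LT$ is $\mathcal A$-connected.

The other types of resolution also make $|T^{(k)}|$ $k$-admissible. The categories of left resolutions are the categories $T^{(k)}/\sigma$. The categories of two-sided resolutions are by definition the categories $g/\sigma$ for the projection
$$g:(S'^{(k)}\downarrow T^{(k)})\to S'^{(k)}.$$
Here $|g|\simeq|T^{(k)}|$, because the functor $\gamma\mapsto(T\gamma,\gamma,\mathrm{id})$ has a left adjoint and its composite with $g$ is $T^{(k)}$. ∎

The proof shows that one may also use the homotopy fibres of $|T^{(k)}|$ in place of the $I_\sigma$.

### Two lemmas on resolutions

Given $u:(E,V)\to(D,S')$, put $\widehat S_u=T_u^{-1}(V)\supseteq S_u$.

**Lemma 4.1.** *Let $\tau$ be a simplex of $E$. The category $I_\tau$ formed for $(C_u,S_u)\to(E,V)$ is homotopy equivalent to $I_{u\tau}$. The one formed for $(C_u,\widehat S_u)\to(E,V)$ is homotopy equivalent to $R_{u\tau}$.*

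*Proof.* In both cases an object is a triple $(v,\gamma,s)$, where $v:\tau\to\tau'$ has components in $V$ and $(\gamma,s)$ is a resolution of $u\tau'$. Define functors
$$i(\gamma,s)=(\mathrm{id},\gamma,s),\qquad r(v,\gamma,s)=(\gamma,s\circ u(v)).$$
Then $ri=\mathrm{id}$, and the pairs $(v,\mathrm{id}_\gamma)$ form a natural transformation $ir\to\mathrm{id}$. ∎

**Lemma 4.2.** *For an $m$-simplex $\rho$ and a surjection $\pi:[m']\to[m]$, the functors $\pi^*:R_\rho\to R_{\rho\pi}$ and $\pi^*:\Gamma_\rho\to\Gamma_{\rho\pi}$ are homotopy equivalences.*

*Proof.* Put $\delta(j)=\min\pi^{-1}(j)$. Then $\pi\delta=\mathrm{id}$, so $\delta^*\pi^*=\mathrm{id}$. The natural transformation $\delta\pi\to\mathrm{id}$ becomes the identity after composing with $\pi$. It therefore induces a natural transformation $\pi^*\delta^*\to\mathrm{id}$, both on $R_{\rho\pi}$ and on $\Gamma_{\rho\pi}$. ∎

### Proof of Theorem B

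**(a) ⇒ (b)** is immediate.

**(b) ⇒ (c).** For an object $d$ we have $(C_d,S_d)=(R_d,I_d)$. By (b), $I_d^{-1}R_d$ is equivalent to a point, so it is a groupoid.

Let $\sigma$ be a $k$-simplex. Each arrow of $\widehat S_\sigma$ lies in a fibre $R_{\sigma(i)}$ of $T_\sigma$, so it is invertible in $L(C_\sigma,S_\sigma)$. Thus $L(C_\sigma,S_\sigma)\simeq L(C_\sigma,\widehat S_\sigma)$. By (F3), $LT_\sigma$ is obtained by applying $\mathrm{ac}$ to
$$X=N(C_\sigma,\widehat S_\sigma)\to\Delta^k,$$
and the fibres of this map are $X_\tau=|R_{\sigma\tau}|$.

We show by induction on $k$ that $R_\sigma$ is $k$-admissible. Hypothesis (1) of Proposition 3.5 is Lemma 4.2, hypothesis (2) is the induction hypothesis, and hypothesis (3) is (b). So the proposition applies.

For the form of (b) stated in §1, note that the mapping spaces of $[k]$ are empty or contractible. A functor to $[k]$ is therefore $n$-connected exactly when it induces an equivalence of homotopy $n$-categories. The induction is needed only for $k\le n+1$, since $(H_n)$ is vacuous in higher dimensions.

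**(c) ⇒ (a).** By Lemma 4.1 and Theorem A, the functor $L(C_u,\widehat S_u)\to L(E,V)$ is $\mathcal A$-connected. It remains to show that every arrow of $\widehat S_u$ is invertible in $S_u^{-1}C_u$.

For arrows over identities, this follows from the groupoid condition. Now let $v:e\to e'$ lie in $V$. The arrows of $C_u$ over $v$ are the objects of $R_{u(v)}$. The morphisms of $R_{u(v)}$ are commutative squares in $C_u$ whose other two sides lie over identities. Since $R_{u(v)}$ is connected, all arrows over $v$ become invertible as soon as one does. Choose $(c,s)\in R_{u(e')}$. Then
$$(v,\mathrm{id}_c):(e,c,s\circ u(v))\to(e',c,s)$$
lies over $v$ and belongs to $S_u$. This proves (a).

**The last assertions.** If the $I_\sigma$ are admissible, then (a) holds by Lemma 4.1 and Theorem A.

Finally, let $u$ be the identity of $(D,S')$. Consider the relative functors
$$j:C\to C_u,\quad j(c)=(Tc,c,\mathrm{id}),\qquad\qquad r:C_u\to C,\quad r(d,c,s)=c.\tag{2}$$
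We have $rj=\mathrm{id}$, and the arrows $(s,\mathrm{id}_c)\in S_u$ form a transformation $\mathrm{id}\to jr$. So $Lj$ is an equivalence. Since $T=T_uj$, condition (a) implies that $LT$ is $\mathcal A$-connected. ∎

### Proof of Theorem C

Take $\mathcal A=\emptyset$. For a functor $p:C\to D$ of ∞-categories, let $S_p$ be the class of arrows that $p$ inverts. Then $p$ is a localisation if and only if $L(C,S_p)\to D$ is an equivalence.

The functor $S_p^{(k)}\to\mathrm{Map}([k],D)$ has an ∞-groupoid as target, so $S_p^{(k)}$ is the colimit of its fibres $\Gamma_\sigma$. Since $|-|$ preserves colimits, the fibres of $N(C,S_p)_k\to(ND)_k$ are the spaces $|\Gamma_\sigma|$.

If the stated conditions hold, then $p$ is a localisation by Lemma 2.2, Theorem 3.4 and (F3). The conditions are inherited by every base change of $p$, so $p$ is a universal localisation.

Conversely, let $p$ be a universal localisation, and let $p':C'\to[k]$ be its base change along a $k$-simplex $\sigma$. The map $N(C',S_{p'})\to\Delta^k$ has fibres $|\Gamma_{\sigma\tau}|$ and becomes an equivalence under $\mathrm{ac}$. By Lemma 4.2, Proposition 3.5 and induction on $k$, the space $|\Gamma_\sigma|$ is $k$-admissible. Lemma 2.2 finishes the proof. ∎

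## 5. Sharpness

Fix $k\ge0$ and a finite simplicial complex $A$, possibly empty. For $J\subseteq[k]$, let $\Delta^J$ denote the full simplicial complex on $J$. Form the joins
$$K_i=A*\Delta^{[k]\smallsetminus\{i\}}\qquad(0\le i\le k).$$
Let $D$ be the poset of pairs $(i,x)$, where $x$ is a possibly empty simplex of $K_i$. The order is $(i,x)\le(j,y)$ if $i\le j$ and $x\subseteq y$. Let $C\subset D$ be the full subposet where $x\ne\emptyset$. Let $S$ and $S'$ consist of the arrows with $i=j$.

Write $T:C\to D$ for the inclusion and $p:C\to[k]$ for the projection, where $[k]$ carries only its identities. For both functors, $I_\sigma=R_\sigma$.

**Proposition 5.1.** *For both $T$ and $p$, each $I_\sigma$ is either contractible or homotopy equivalent to $A$, and it is contractible if $\dim\sigma<k$. For $p$, we have $I_{\mathrm{id}_{[k]}}\simeq A$. Each of $LT$ and $Lp$ is $\mathcal A$-connected if and only if $A$ is $k$-admissible.*

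*Proof.* Let $\sigma=(i_a,y_a)_{0\le a\le m}$ be a simplex of $D$, and put $J=\{i_0,\dots,i_m\}$. Then $I_\sigma$ is the poset of chains
$$\emptyset\ne x_0\subseteq\dots\subseteq x_m\qquad\text{with } y_a\subseteq x_a\in K_{i_a}.$$
Let $P_\sigma$ be the poset of nonempty $x\supseteq y_0$ such that $x\cup y_a\in K_{i_a}$ for all $a$. The map $x\mapsto(x\cup y_a)_a$ is left adjoint to $(x_a)_a\mapsto x_0$. So $I_\sigma\simeq P_\sigma$.

If $y_0\neq\emptyset$, then $P_\sigma$ has a least element. Otherwise $P_\sigma$ is the face poset of $A'*\Delta^{[k]\smallsetminus J}$. Here $A'$ is the closed star in $A$ of the simplex $y_m\cap A$, and $A'=A$ if that simplex is empty. This join is a cone unless $J=[k]$ and $y_m\cap A=\emptyset$. In that case it equals $A$, and $m\ge k$. The categories of resolutions for $p$ are the special case in which all $y_a$ are empty.

The natural arrows $(i,\emptyset)\to(i,x)$ show that the projection induces $L(D,S')\simeq[k]$. So $LT\simeq Lp$. If $A$ is $k$-admissible, Theorem A applies, by Lemma 2.1(3). The converse is Proposition 3.5 applied to $N(C,S)\to\Delta^k$, using Lemma 4.2. ∎

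This has three consequences.

**Every bound in $(H_n)$ is optimal.** Let $n<\infty$ and $0\le k\le n+1$, and take $A=\mathbb S^{n-k}$. Then $(H_n)$ holds in all dimensions other than $k$, and fails by one degree in dimension $k$. The functor $LT$ is not $n$-connected. Since its target is $[k]$, it does not even induce an equivalence of homotopy $n$-categories.

**Contractibility is not necessary in dimensions $k\ge2$.** Let $A$ triangulate the presentation complex of the binary icosahedral group
$$\langle s,t\mid s^3=(st)^2,\ t^5=(st)^2\rangle.$$
Its cellular boundary matrix $\left(\begin{smallmatrix}1&-2\\-2&3\end{smallmatrix}\right)$ has determinant $-1$, so $A$ is acyclic. For any $k\geq2$, Theorem C shows that $p:C\to[k]$ is a universal localisation. Yet $\Gamma_{\mathrm{id}_{[k]}}\simeq A$ has a fundamental group of order $120$. So the hypothesis of Hinich's key lemma fails, and $p$ does not induce a levelwise equivalence of classification diagrams. In particular, universal localisations are not characterised by weak contractibility of all the $\Gamma_\sigma$.

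**Acyclicity does not suffice for arrows.** Take the same $A$ and $k=1$. All the $I_d$ are contractible and all the $I_\sigma$ are acyclic, but $LT$ is not an equivalence.

## 6. Two further consequences

**Corollary 6.1 (coefficients).** *Let $\Lambda$ be a nonzero commutative ring and $1\le n\le\infty$. Suppose that every $I_d$ is simply connected, and that $\widetilde H_i(I_\sigma;\Lambda)=0$ for all $\sigma$ and all $i\le n-\dim\sigma$. Then $LT$ is essentially surjective, and the fibres of its maps on mapping spaces have $\widetilde H_i(-;\Lambda)=0$ for $i<n$.*

*In particular, for $n=\infty$, the functor $LT$ induces isomorphisms on the $\Lambda$-homology of all mapping spaces.*

*Proof.* Let $\mathcal A$ consist of the spaces $\Omega|I_d|$ and the spaces $\Sigma^{k-1}|I_\sigma|$ with $k=\dim\sigma\ge1$. These are connected and have $\widetilde H_i(-;\Lambda)=0$ for $i<n$. For the loop spaces, this follows from the Serre spectral sequence of the path fibration. Every $I_\sigma$ is admissible by construction, so $LT$ is $\mathcal A$-connected by the general form of Theorem A.

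A space $A$ has $\widetilde H_i(A;\Lambda)=0$ for $i<n$ if and only if $K(M,m)$ is $A$-null for all $\Lambda$-modules $M$ and all $m<n$. So these Eilenberg–Mac Lane spaces are null, and every negligible space has the required vanishing. ∎

The next corollary extends the Kahn–Maltsiniotis theorem on derived functors mentioned in §1. Truncation conditions are vacuous when $n=\infty$. Let $Q:D\to L(D,S')$ be the localisation functor.

**Corollary 6.2 (derived functors).** *Assume the conditions of Theorem B, and let $F:D\to Z$ be a functor to an ∞-category.*

1. *Suppose $Z$ has $n$-truncated mapping spaces. For every $H:D\to Z$ inverting $S'$, the restriction $\mathrm{Map}(F,H)\to\mathrm{Map}(FT,HT)$ is an equivalence.*
2. *Suppose $Z$ has $(n-1)$-truncated mapping spaces and $FT$ inverts $S$. Then $F$ has a left Kan extension $\mathbf RF$ along $Q$, and $FT\to(\mathbf RF)QT$ is an equivalence. This Kan extension is preserved by every functor from $Z$ to an ∞-category with $(n-1)$-truncated mapping spaces.*

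*Proof.* Take $\mathcal A$ as in Lemma 2.2. By enlarging the universe we may assume that $Z$ is small.

(1) Let $u:(D,\text{identities})\to(D,S')$ be the identity functor, and put $p=T_u:C_u\to D$. The functor $\mathrm{Fun}([1],Z)\to Z\times Z$ is $\mathcal A$-faithful, because the fibres of its maps on mapping spaces are path spaces of mapping spaces of $Z$. By Theorem B and Proposition 3.3, $Lp$ is left orthogonal to it. Restriction along a localisation is fully faithful, so we obtain
$$\mathrm{Map}(F,H)\simeq\mathrm{Map}(Fp,Hp).$$
The functors in formula (2) satisfy $r\dashv j$, $rj=\mathrm{id}$ and $pj=T$. Hence restriction along $j$ is an equivalence $\mathrm{Map}(Fp,HTr)\simeq\mathrm{Map}(FT,HT)$. Finally, the arrows $s$ give an equivalence $Hp\simeq HTr$, which restricts to the identity along $j$.

(2) Since $LT$ induces an equivalence of homotopy $n$-categories, restriction along $LT$ is an equivalence on categories of functors to $Z$. So there are a functor $G:L(D,S')\to Z$ and an equivalence $FT\simeq GQT$. By (1), this equivalence extends to a transformation $\eta:F\to GQ$. For any $G':L(D,S')\to Z$, consider
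$$\mathrm{Map}(G,G')\xrightarrow{\eta^*}\mathrm{Map}(F,G'Q)\to\mathrm{Map}(FT,G'QT).$$
The composite is an equivalence, and so is the second map by (1). Hence $\eta^*$ is an equivalence, which says that $(G,\eta)$ is a left Kan extension. This argument uses only that $\eta T$ is invertible, a property preserved by composition with any functor. ∎
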